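\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\intp}{\int^{\prime}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title{\textbf{Teissier's problem for closed positive currents over a compact K\"ahler manifold}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when a single Khovanskii-Teissier inequality for the non-pluripolar products of two closed positive $(1,1)$-currents is an equality between positive numbers: after rescaling, the currents must have a common majorant whose volume is the common value of the three products. Nothing is assumed on the singularities, and both currents may have volume zero. We prove a uniform stability estimate with the optimal exponent, and a mixed version for supercritical reference currents. The theorem of Fu and Xiao on nef and big classes is a special case.
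\end{abstract}

\section{Introduction}
The Khovanskii-Teissier inequalities are the counterpart in complex geometry of the Aleksandrov-Fenchel inequalities. For two nef classes on an $n$-fold, they say that the sequence $s_k=\alpha^k\cdot\beta^{n-k}$ is log-concave. Teissier \cite{Tei82} asked when they are equalities.

The first answers concern the case where both volumes are positive and all $n-1$ equalities hold at once. The two classes are then proportional. This is due to Boucksom, Favre and Jonsson \cite{BFJ09} for line bundles, and to Fu and Xiao \cite{FX14} for transcendental classes. There are versions for nef b-divisors \cite{DF20} and for big divisors \cite{Cut21}.

A single equality does not force proportionality. For polytopes its meaning was found by Shenfeld and van Handel \cite{SvH23}, who isolated the \emph{supercritical} condition on the reference bodies. Xiong and Zou \cite{XZ26} treated arbitrary convex bodies, with a stability estimate when the reference bodies have interior points. After work of Hu and Xiao \cite{HX23}, Hu \cite{Hu26} settled the case of supercritical nef classes on a projective manifold, where the classes are proportional up to divisors annihilated by the reference product.

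In this note we pass from classes to arbitrary closed positive $(1,1)$-currents on a compact K\"ahler manifold, with the non-pluripolar product of \cite{BEGZ10}. Big classes correspond to currents with minimal singularities, and convex bodies to toric currents. For two currents we characterize each single equality with no hypothesis on volumes or singularities. We also prove a stability estimate whose constant does not deteriorate when the volumes tend to zero. Both results come from a mixed theorem for supercritical reference currents. That theorem fails without supercriticality, and we do not classify the remaining mixed cases.

The proofs in \cite{SvH23,Hu26,XZ26} use finite-dimensional cohomology or approximation by polytopes. Neither is available here, since the mass of a current can be strictly smaller than the limit of the masses of its approximations with analytic singularities (see \cite{Xia26}). We use instead an $L^2$ cohomology attached to a sequence of smooth regularizations. It satisfies the mixed Hodge-Riemann relations in bidegrees $(1,1)$ and $(2,2)$, by the method of Dinh and Nguy\^en \cite{DN06}. The second relation splits the problem into pieces with nested references, in quantitative analogy with the kernel decoupling of \cite{Hu26}. In each piece we replace the references by a K\"ahler current one at a time, a scheme used in \cite{SvH23,HX23,XZ26}. The currents needed for this replacement come from the combination of duality and Monge-Amp\`ere equations due to Chiose \cite{Chi16} and Popovici \cite{Pop14}.

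\section{The main theorem}
Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\ge2$, and put $r=n-2$. A \emph{positive current} will mean a closed positive $(1,1)$-current $T$. Its \emph{mass} is $\int_XT\wedge\omega^{n-1}$, and it is \emph{polar} if it is carried by a pluripolar set. We write
$$T_1\cdots T_n=\int_X\langle T_1\wedge\dots\wedge T_n\rangle$$
for the non-pluripolar product \cite{BEGZ10}, extended by multilinearity to differences. The current $T-\langle T\rangle$ is polar, and a product with a polar factor is zero. The monotonicity theorem \cite{WN19,DDL18} says that
\begin{equation}\label{mono}
dd^cf\cdot T_2\cdots T_n\ge0
\end{equation}
if the $T_i$ are positive currents and $f$ is a difference of quasi-psh functions which is bounded below.

A positive current $M$ is a \emph{majorant} of $A$ if $M=A+R+dd^cf$ with $R$ a positive current and $f\ge0$. In other words, $A+R$ is cohomologous to $M$ and at least as singular. By \eqref{mono}, replacing a factor by a majorant does not decrease a product. A current of bounded mass has a bounded multiple of $\omega$ as a majorant.

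\begin{theorem}\label{main}
Let $A,B$ be positive currents on $X$ and put $s_j=A^j\cdot B^{n-j}$. Fix $1\le k\le n-1$ with $s_{k-1}s_{k+1}>0$, and rescale $A$ and $B$ so that $s_{k-1}=s_{k+1}=1$. Then $s_k\ge1$, and these conditions are equivalent:
\begin{enumerate}[(1)]
\item $s_k^2=s_{k-1}\cdot s_{k+1}$;
\item $A^k\cdot B^{n-k-1}\cdot T=A^{k-1}\cdot B^{n-k}\cdot T$ for every positive current $T$;
\item $A$ and $B$ have a common majorant $M$ with $M^n=1$.
\end{enumerate}
In general they have a common majorant $M$ with
$$s_k\le M^n\le1+K\sqrt{s_k-1},$$
where $K$ depends only on $(X,\omega)$ and on an upper bound for the masses of $A$ and $B$.
\end{theorem}

If $s_{k-1}s_{k+1}=0$, then (1) just says that $s_k=0$. Theorem \ref{main} will follow from its mixed version. For positive currents $C_1,\dots,C_r$ we write $\cC=C_1\cdots C_r$ and $C_I=\sum_{i\in I}C_i$.

\begin{theorem}\label{mixed}
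Let $\kappa>0$, and let $A,B,C_1,\dots,C_r$ be positive currents of mass at most $1/\kappa$ which satisfy the supercritical condition
\begin{equation}\label{super}
C_I^{|I|+2}\cdot\omega^{r-|I|}\ge\kappa\quad\text{for all nonempty }I\subset\{1,\dots,r\}.
\end{equation}
Suppose $A^2\cdot\cC=B^2\cdot\cC=1$. Then $\delta=A\cdot B\cdot\cC-1\ge0$, and $A,B$ have a common majorant $M$ with
$$1+\delta\le M^2\cdot\cC\le1+K\sqrt\delta,\qquad K=K(X,\omega,\kappa).$$
\end{theorem}

\begin{remark}
On $\mathbb P^n$ take $2\le k\le n-2$, and let $A$ and $B$ be the currents of degree one with potentials $\log\sum_{i\le k+1}|z_i|^2$ and $\log\sum_{i\ge k-1}|z_i|^2$. Then $s_{k-1}=s_k=s_{k+1}=1$ and $A^n=B^n=0$. Here $M$ is the Fubini-Study form.

The exponent $1/2$ is optimal. On $(\mathbb P^1)^n$, with forms $\omega_i$ of area one on the factors, take $A=\sum\omega_i$ and $B=A+t(\omega_1-\omega_2)$, $t>0$. Then $s_j=A^n(1+O(t^2))$ for all $j$, while every common majorant has $M^n\ge M\cdot A^{n-1}\ge A^n(1+t/n)$.

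Condition \eqref{super} cannot be omitted. On $(\mathbb P^1)^3$ take $A=\omega_1+\omega_3$, $B=\omega_2+\omega_3$ and $C=\omega_1+\omega_2$. Then $A^2\cdot C=A\cdot B\cdot C=B^2\cdot C=2$, but $M^2\cdot C\ge M\cdot A\cdot C\ge3$.
\end{remark}

The proof of the two theorems occupies the rest of the paper. We first establish the inequalities, then reduce the theorems to Proposition \ref{key}, and then prove that proposition. The letter $K$ denotes constants depending only on $(X,\omega,\kappa)$. After multiplying $\omega$ by such a constant, each of $A,B,C_i$ has the form $\theta+dd^cu$ with $\theta$ smooth, $\pm\theta\le\omega/2n$ and $u\le-2$.

\step{Step 1. Regularization.}
Let $\ell_d(\xi)$ be the sum of the $d$ smallest eigenvalues of a $(1,1)$-form $\xi$ with respect to $\omega$. It is concave and increasing in $\xi$. The subscript $ac$ denotes the absolutely continuous part.

\begin{lemma}\label{reg}
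Let $T=\theta+dd^cu$ be a positive current with $\pm\theta\le\omega$, $u\le-2$, and $\ell_d(T_{ac})\ge\lambda$ almost everywhere, where $0\le\lambda\le1$. There are smooth $2\omega$-psh functions $u_\nu\le-1$, strictly decreasing to $u$, with the following property. For all $s,\tau>0$ and all large $\nu$, the form $\theta+dd^cu_\nu+\tau\omega$ is semipositive and has $\ell_d\ge\lambda$ on $\{u_\nu>-s\}$.
\end{lemma}

\begin{proof}
The sets $\mathcal F=\{\xi\ge0:\ell_d(\xi)\ge\lambda\}$ are convex, contain $\omega$, and are stable under adding semipositive forms. The bounded $\omega$-psh function $v=t(e^{u/t}-1)$ decreases to $u$ as $t\to\infty$, and
$$\theta+dd^cv-(2v/t)\,\omega\ge e^{u/t}T_{ac}+(1-e^{u/t})\omega\in\mathcal F.$$
So, given $\delta>0$, the convolutions $v'$ of $v$ in coordinate charts are $(1+\delta)\omega$-psh and satisfy $\theta+dd^cv'+(\delta-2v'/t)\omega\in\mathcal F$ when the radius is small. Since $v$ is bounded, the convolutions in two charts differ by $o(1)$ locally uniformly \cite{BK07}. As in that paper, we add small multiples of cut-off functions and glue by a regularized maximum. By convexity this preserves both conditions with $2\delta$ in place of $\delta$. After adding a small constant the result is $>u$. By Dini's lemma it lies below any given continuous function $>u$ if $t$ is large and $\delta$ and the radius are small. Now choose the $u_\nu$ successively.
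\end{proof}

Fix a finite family $T_i=\theta_i+dd^cu_i$ with such regularizations. From now on a form or a function is a sequence indexed by $\nu$, and we omit the index. A current and its regularization have the same name; when necessary, a bar marks the limit. \emph{Integrals and norms mean their limits in $\nu$, and limits are taken along a fixed nonprincipal ultrafilter.} Put
$$\psi=\sum_i\bigl(u_i-\sqrt{-u_i}\bigr),\qquad V=c\,\omega+dd^c\psi,\qquad U_s=\{\psi>-s\},$$
where $c-1$ is three times the size of the family. Then $V$ is a K\"ahler metric and
\begin{equation}\label{V}
V\ge\omega+\sum_i\Bigl(2\omega+dd^cu_i+\tfrac14|u_i|^{-3/2}du_i\wedge d^cu_i\Bigr).
\end{equation}
We write $\|\cdot\|$ and $\|\cdot\|_1$ for its $L^2$ and $L^1$ norms. A form is \emph{bounded} if its pointwise $V$-norm is bounded uniformly in $\nu$; the $T_i$ are bounded. A pointwise statement holds \emph{locally} if, for every $s$, it holds on $U_s$ for all large $\nu$.

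Fix a smooth convex increasing function $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi(0)=1$, and put $w_s=\chi(\psi/s)$. By \eqref{V},
\begin{equation}\label{cut}
|dw_s|_V^2+|dd^cw_s|_V=O(s^{-1/2}).
\end{equation}
Write $\intp\Phi=\lim_{s\to\infty}\int w_s\Phi$. On $U_s$ the potentials agree with uniformly bounded decreasing truncations. So Bedford-Taylor convergence and plurifine locality give
\begin{equation}\label{np}
\intp T_1\wedge\dots\wedge T_n=T_1\cdots T_n
\end{equation}
whenever each factor is a member of the family, $V$ or $\omega$.

If $\int f\omega^n=0$, then
\begin{equation}\label{poinc}
\int e^\psi f^2V^n\le K\|df\|^2,\qquad \int e^\psi|f|V^n\le K(1+\|dd^cf\|_1).
\end{equation}
Indeed, put $\Theta=V^j\wedge\omega^{n-1-j}$ and $g=\sqrt{1+f^2}$. Integration by parts gives
\begin{align*}
\int f^2e^\psi dd^c\psi\wedge\Theta&\le\int e^\psi df\wedge d^cf\wedge\Theta,\\
\int g\,e^\psi dd^c\psi\wedge\Theta&\le\int e^\psi dd^cg\wedge\Theta\le\int(dd^cg\wedge\Theta)_-\le\int|dd^cf\wedge\Theta|.
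\end{align*}
These allow us to replace the factors $V$ by $c\,\omega$ one at a time, and we finish with the usual inequalities on $(X,\omega)$.

\step{Step 2. The Hodge-Riemann relations and the inequalities.}
Let $\mathbf L^p$ be the Hilbert space of $L^2$-bounded sequences of smooth real $(p,p)$-forms, modulo those of norm zero. Let $\mathbf Z^p$ be the closed subspace of those $x$ for which $\inf_{x'}(\|x-x'\|+\|dx'\|)=0$. Let $\mathbf B^p$ be the closure of the set of $dd^cy$ with $y$ and $dd^cy$ bounded in $L^2$. As $s\to\infty$, the multiplications by $\mathbf 1_{U_s}$ and by $w_s$ converge strongly to the same orthogonal projection $\pi$. Put $\cZ^p=\pi\mathbf Z^p$ and $\cB^p=\pi\mathbf B^p$.

\begin{lemma}\label{dual}
We have $\cZ^p\subset\mathbf Z^p$, $\cB^p\subset\mathbf B^p$ and $\cZ^0=\mathbb R\,\pi1$. An element $x\in\cZ^p$ lies in $\cB^p$ if and only if $\int x\wedge y=0$ for all $y\in\cZ^{n-p}$. Multiplication by a bounded closed real $(q,q)$-form preserves $\cZ$ and $\cB$. If $d\phi$ and $dd^c\phi$ are bounded, then $dd^c\phi\wedge\cZ\subset\cB$.
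\end{lemma}

\begin{proof}
Let $\Pi_\lambda$ be the spectral projection of the Hodge Laplacian of $V$ on $[0,\lambda]$, and let $\mathbf H=\bigcap_{\lambda>0}\operatorname{im}\Pi_\lambda\subset\mathbf Z$. The K\"ahler identities give, for any $x'$,
$$(1-\Pi_\lambda)x'=dd^cy+x'',\qquad\|y\|\le K\|x'\|/\lambda,\qquad\|x''\|\le K\|dx'\|/\sqrt\lambda.$$
They also give $\|\Pi_\lambda dd^cy\|\le K\lambda\|y\|$ for any $y$. Hence $\mathbf Z$ is the orthogonal sum of $\mathbf H$ and $\mathbf B$. The Hodge star preserves $\mathbf H$, and $\mathbf B$ pairs to zero with itself by Stokes' theorem. So $\mathbf B$ is the kernel of the wedge pairing on $\mathbf Z$.

Bounded closed forms preserve $\mathbf Z$, and so does $\pi$ by \eqref{cut}. These operators are symmetric for the pairing, so they preserve $\mathbf B$. The claim on $\cZ^0$ follows from \eqref{poinc}. The last claim follows from $\int x\wedge y\wedge dd^c\phi=-\int d(x\wedge y)\wedge d^c\phi$.
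\end{proof}

Call a bounded closed $(1,1)$-form \emph{strict} if it is locally $\ge\tau V$ for some $\tau>0$. For a strict $H$ consider the closed convex cone
$$\cG_l(H)=\{\xi:\xi^i\wedge H^{n-i}\ge0\text{ for }1\le i\le l\},$$
which contains the semipositive forms. A product $S=L_1\wedge\dots\wedge L_j\wedge H^{r-j}$ of bounded closed $(1,1)$-forms is \emph{admissible} if locally $L_i-\tau H\in\cG_{j+2}(H)$ for some $\tau>0$. In particular any product of $r$ strict forms is admissible.

We use two pointwise facts. By G\aa rding's theory \cite{Gar59} (see \cite{Xiao18}), the polynomial $\xi^{j+2}\wedge H^{r-j}$ and its polarizations in interior directions of $\cG_{j+2}(H)$ are hyperbolic. Their closed cones contain $\cG_{j+2}(H)$, and mixed values on these cones are nonnegative. For admissible $S$ the form $y^2\wedge S$ has signature $(1,n^2-1)$. By Timorin's theorem \cite{Tim98}, if $W>0$ and $\Theta$ is a product of $n-4$ positive definite forms, then $y^2\wedge\Theta$ is positive definite on the real $(2,2)$-forms with $y\wedge W\wedge\Theta=0$.

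\begin{lemma}\label{HR}
Let $W$ be strict.
\begin{enumerate}[(i)]
\item If $S$ is admissible, every class in $\cZ^1/\cB^1$ has a representative $b$ with $b\wedge W\wedge S\in\mathbb R\,\pi(W^2\wedge S)$. We call $b$ \emph{harmonic} for $(S,W)$.
\item Let $\Theta$ be a product of $n-4$ strict forms. If $x\in\cZ^2$ and $x\wedge W\wedge\Theta\in\cB^{n-1}$, then $\int x^2\wedge\Theta\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p=1$ and $\Theta=S$ in (i), and $p=2$ in (ii). The pointwise facts and compactness give constants $\Lambda,\Lambda'$ such that, locally, for real $(p,p)$-forms $y$,
$$|y|_V^2V^n\le\Lambda|y\wedge W\wedge\Theta|_V^2V^n+\Lambda'(-1)^py^2\wedge\Theta.$$
For $y\in\cB^p$ the last term has integral zero. Thus multiplication by $W\wedge\Theta$ from $\cB^p$ to $\cB^{n-p+1}$ is bounded below. We claim that it is onto. Deform the $L_i$ linearly to $H$ in (i), and then all factors linearly to $V$. By the method of continuity it suffices to treat $V^{n-2p+1}$. On an eigenspace $E$ of the Laplacian with positive eigenvalue, this operator maps $dd^cE^{p-1,p-1}$ to $dd^cE^{n-p,n-p}$, with a lower bound depending only on $n$. The two spaces have the same dimension, as the two maps $dd^c$ are transposes of each other. So the range contains $\pi(1-\Pi_\lambda)\mathbf B^{n-p+1}$ for every $\lambda$, and the claim follows.

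By Lemma \ref{dual}, $\cB^n$ consists of the elements of $\pi\mathbf L^n$ of integral zero, and this gives (i). In (ii), choose $y\in\cB^2$ with $(x-y)\wedge W\wedge\Theta=0$. Then $\int x^2\wedge\Theta=\int(x-y)^2\wedge\Theta\ge0$.
\end{proof}

If a quadratic form $Q$ has one positive direction and $Q(W,W)>0$, then $2Q(b,W)^2/Q(W,W)-Q(b,b)$ is the square of a seminorm, for which $Q$ has norm one. Replacing $W$ by $W'$ changes the seminorm by a factor controlled by $Q(W,W')^2/Q(W,W)Q(W',W')$. For admissible $S$ and strict $W$, put $Q_S(b,b')=\intp b\wedge b'\wedge S$ and
$$|b|_{S,W}^2=2\frac{(b\wedge W\wedge S)^2}{W^2\wedge S}-b^2\wedge S,\qquad\|b\|_{S,W}^2=2\frac{Q_S(b,W)^2}{Q_S(W,W)}-Q_S(b,b).$$
By Cauchy-Schwarz $\|b\|_{S,W}^2\le\intp|b|_{S,W}^2$, with equality for harmonic $b$. So $\|\cdot\|_{S,W}$ is equivalent to the quotient norm of $\cZ^1/\cB^1$, and $Q_S$ is a perfect pairing on this space with one positive direction. We abbreviate $\|b\|_S=\|b\|_{S,V}$. If $b$ is harmonic for $(S,W)$, $Q_S(W,W)\le K$, and locally $\xi\in\cG_{j+2}(H)$ and $\xi\le KW$, then $|\xi|_{S,W}^2\le KW^2\wedge S$ and therefore
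\begin{equation}\label{curve}
\intp|b\wedge\xi\wedge S|\le K\|b\|_{S,W}.
\end{equation}

Take $S=\bigwedge_i(C_i+\tau V)$, use \eqref{np}, and let $\tau\to0$. We find that \emph{for any positive currents $C_i$, the form $(T,T')\mapsto T\cdot T'\cdot\cC$ has at most one positive direction}. This gives the Khovanskii-Teissier inequalities for positive currents.

It also shows that $(x_0\omega+\sum_{i=1}^nx_iT_i)^n$ is a Lorentzian polynomial for any positive currents $T_i$. Lorentzian polynomials form a closed set, and their supports are the sets of integer points of polymatroid base polytopes \cite{BH20}. Hence $T_1\cdots T_n>0$ as soon as $T_I^{|I|}\cdot\omega^{n-|I|}>0$ for all $I$. By compactness in the space of such polynomials, the bound is uniform when these numbers are bounded below and the masses are bounded above. Under \eqref{super} we obtain, for every positive current $T$,
\begin{equation}\label{lower}
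T\cdot\omega\cdot\cC\ge K^{-1}\,T\cdot\omega^{n-1},\qquad C_i^2\cdot\cC\ge K^{-1}.
\end{equation}

\step{Step 3. Reduction to one estimate.}
Put $\gamma=A-B$ and $\|\gamma\|_\cC^2=2(\gamma\cdot\omega\cdot\cC)^2/(\omega^2\cdot\cC)-\gamma^2\cdot\cC$.

\begin{proposition}\label{key}
Under the hypotheses of Theorem \ref{mixed}, let $\eps>\|\gamma\|_\cC$. There are polar positive currents $R,R'$, a smooth closed form $\eta$ with $\pm\eta\le K\eps\omega$, and a difference $h$ of quasi-psh functions such that
\begin{equation}\label{keyeq}
\gamma+dd^ch=\eta+R'-R,\qquad dd^c|h|\cdot(A+B+\omega)\cdot\cC\le K\eps.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mixed}, assuming Proposition \ref{key}]
We first show that if $\|\gamma\|_\cC=0$, then \eqref{keyeq} holds with $\eps=0$. Let $h_j$ correspond to $\eps=2^{-j}$, and put $p=h_{j+1}-h_j$. Then $dd^cp=\eta'+R_1-R_2$ with $R_1,R_2$ polar and $\pm\eta'\le K2^{-j}\omega$. The current $T=R_2+K2^{-j}\omega+dd^cp_+$ is positive, since its potential is the maximum of the potentials of two positive currents. By \eqref{mono}, $T\cdot\omega\cdot\cC\le K2^{-j}$. So $\langle T\rangle$ has mass at most $K2^{-j}$ by \eqref{lower}.

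If the Laplacian of a nonnegative function is a measure, it is nonpositive on polar sets \cite{DP04}. Applying this to all constant Hermitian metrics in a chart, we see that $dd^cp_+\le0$ on pluripolar sets. Hence $dd^cp_+\le\langle T\rangle$. The same argument applies to $p_-$. Thus $p$ is a difference of $K2^{-j}\omega$-psh functions, and $R_1-R_2$ is a difference of polar currents of mass at most $K2^{-j}$. After adding constants, the $h_j$ therefore converge to a function $h$ for which $\gamma+dd^ch$ is a difference of polar currents. We have $|h|\le|h_j|-\varphi_j$ with $\varphi_j$ a $K2^{-j}\omega$-psh function. So \eqref{mono} gives \eqref{keyeq} with $\eps=0$.

Now $\gamma\cdot(A+B)\cdot\cC=0$ and $\gamma^2\cdot\cC=-2\delta$, so $\|\gamma\|_\cC\le K\sqrt\delta$. In all cases, then, \eqref{keyeq} holds with $\eps=K\sqrt\delta$. The current
$$M=A+R+K\eps\omega+dd^ch_+=B+R'+(\eta+K\eps\omega)+dd^ch_-$$
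is positive and is a common majorant. Since $R$ is polar, $M\cdot A\cdot\cC\le1+K\eps$. Finally $A\cdot B\cdot\cC\le M^2\cdot\cC\le(M\cdot A\cdot\cC)^2$, and $\delta\le K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\cC=A^{k-1}\cdot B^{n-k-1}$. If (1) holds, then $\gamma$ is isotropic and orthogonal to the positive vector $A+B$. It therefore lies in the kernel, which is (2). Taking $T=A$ in (2) gives (1). Every common majorant satisfies $s_k\le M^n$, so (3) implies (1). It remains to prove the estimate, which contains $(1)\Rightarrow(3)$.

Since $K\omega$ is a majorant of $A$ and $B$, the equalities $s_{k\pm1}=1$ imply \eqref{super}, with $\kappa$ depending only on $(X,\omega)$ and the mass bound. Theorem \ref{mixed} gives $M$ with $M\cdot A\cdot\cC\le1+e$, where $e=K\sqrt{s_k-1}$. The sequence $M^j\cdot A^{k+1-j}\cdot B^{n-k-1}$ is positive and log-concave and starts at $1$, so $M^{k+1}\cdot B^{n-k-1}\le(1+e)^{k+1}$. The sequence $M^j\cdot B^{n-j}$, $j\ge k$, is log-concave and at least $1$. Hence $M^n\le(1+e)^{(k+1)(n-k)}$.
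\end{proof}

\begin{remark}
Let $A,B$ have minimal singularities in nef and big classes $\alpha,\beta$, so that their products are the cup products \cite{BEGZ10}. If all $s_j$ are equal, we get $M^n=A^n=B^n$. Then $(M-A)\cdot M^i\cdot A^{n-1-i}=0$ for all $i$. The argument for $(1)\Rightarrow(2)$ lets us replace the factors by K\"ahler forms one at a time. Thus $(M-A)\cdot\omega_1\cdots\omega_{n-1}=0$ for all K\"ahler forms $\omega_i$, and likewise for $B$. So $\alpha=\beta$, which is the theorem of \cite{FX14}.
\end{remark}

We turn to Proposition \ref{key}. We will represent $\gamma$ as a form which is small in $L^2$ plus a form which concentrates near $\{\bar\psi=-\infty\}$. In the limit the first gives $\eta$ and the second gives $R'-R$. The polar parts of $A$ and $B$ can be absorbed in $R'$ and $R$, so we assume that they vanish.

\step{Step 4. Barriers.}

\begin{lemma}\label{barrier}
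Let $C=\theta+dd^cu$ be a positive current with $\pm\theta\le\omega/2$ and $C^l\cdot\omega^{n-l}\ge1/K$. Put $d=n-l+1$. For $0<a\le1/2$ there is a positive current $E=\theta+a\omega+dd^c\varphi$ with $\varphi\le u$ and $\ell_d(E_{ac})\ge a^{1-1/d}/K$ almost everywhere.
\end{lemma}

\begin{proof}
Put $\theta_a=\theta+a\omega$ and $\mathrm v=(C+a\omega)^n\ge a^{d-1}/K$. Let $\phi=P_{\theta_a}[u]$ be the envelope of the singularity type of $u$; it has the same volume $\mathrm v$ \cite{DDL18}. Let $\mathcal K$ be the compact convex set of $\theta_a$-psh functions $\varphi\le\phi$ with $\int\varphi\,\omega^n\ge-K$. For each smooth probability volume form $\mu$ there is $\varphi\in\mathcal K$ such that $T=\theta_a+dd^c\varphi$ satisfies $\langle T^n\rangle=\mathrm v\mu$ \cite[Theorem A]{DDL21a}. Then $T_{ac}^n\ge\mathrm v\mu$, by \cite{GLZ19} applied to truncations of local potentials. Also $\int T_{ac}^{l-1}\wedge\omega^d\le K$ \cite{Bou02}. Comparing eigenvalues,
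$$T_{ac}^n\le K\,\ell_d(T_{ac})^d\;T_{ac}^{l-1}\wedge\omega^d.$$
So $\int\ell_d(T_{ac})^{-d}\mu\le Ka^{1-d}$, and Jensen's inequality gives $\int\ell_d(T_{ac})\mu\ge\lambda:=a^{1-1/d}/K$.

Consider the convex set of smooth positive definite Hermitian endomorphisms $p$ of $T_X$ with $p\le(\tr p/d)\,\mathrm{Id}$ and $\int\tr p\;\omega^n=d$. Given $p$, take $\mu=(\tr p/d)\,\omega^n$ above. Then $\int\tr(pT)\,\omega^n\ge\lambda$. By the minimax theorem a single $\varphi\in\mathcal K$ satisfies this for all $p$. Letting $p$ approach nonnegative multiples of local fields of projections of rank $d$, we get $\ell_d(T_{ac})\ge\lambda$ almost everywhere.

Since $u$ and $\phi$ have the same positive volume, there is a $\theta_a$-psh function $\varphi'\le2u-\phi$ \cite[Lemma 4.3]{DDL21b}. The potential $(\varphi+\varphi')/2$ has the required properties.
\end{proof}

Choose $K_0=K_0(n)$ so that any semipositive form with $l$ eigenvalues $\ge K_0$ relative to a metric $H$ lies in $3H+\cG_l(H)$. This is possible because a semipositive form of rank $l$ is interior to $\cG_l(H)$. Apply Lemma \ref{barrier} to each $C_I$, with $l=|I|+2$. For a small $a=1/K$ we get currents $E_I$ with $\ell_d\ge nK_0a$, where $nK_0a\le1$.

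From now on the family defining $V$ consists of $A$, $B$, the $C_i$ and the $E_I$. We regularize $E_I$ by Lemma \ref{reg} with $\lambda=nK_0a$. By Dini's lemma, after passing to subsequences for the $E_I$, we have $u_{E_I}\le\sum_{i\in I}u_{C_i}$ for every $\nu$. Put
$$H=\omega+\frac V{cK_0},\qquad v_I=u_{E_I}-\sum_{i\in I}u_{C_i}+\frac ac\psi,\qquad\text{so that}\quad 2\psi\le v_I\le\frac ac\psi.$$
For $\tau>0$ the form $E_I+\tau V+(a/c)V$ is locally semipositive, and is $\ge K_0aH$ on a subspace of dimension $|I|+2$. Hence, locally,
\begin{equation}\label{margin}
C_I+\tau V+dd^cv_I=E_I+\tau V+\frac acV-2a\omega\in aH+\cG_{|I|+2}(H).
\end{equation}

Put $S_0=\bigwedge_i(C_i+\tau V)$ and $\Xi_0=V\wedge S_0$. By \eqref{np} and \eqref{lower} we can fix $0<\tau\le1$ with $\|\pi\gamma\|_{S_0}\le K\eps$. The constants $K$ remain independent of $\tau$. We write $\Lambda$ for constants which may depend on the currents, $\eps$ and $\tau$, but not on $\nu$ or on the parameters $s,t,m,D,N$ below.

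\step{Step 5. Splitting into nested pieces.}
A \emph{block} is a nonzero sum $L=\sum n_i(C_i+\tau V)$ with integers $0\le n_i\le K$. Its \emph{support} is $\{i:n_i>0\}$.

\begin{lemma}\label{split}
The element $\pi\gamma$ is a sum of at most $K$ elements $b\in\cZ^1$, each of which satisfies $\|b\|_S\le K\eps$ for a product of blocks $S=L_1\wedge\dots\wedge L_r$ of the following kind. The support of $L_j$ has at least $j$ elements, and contains $\sigma(j)$ for some permutation $\sigma$.
\end{lemma}

\begin{proof}
Start from $\pi\gamma$ and $S_0$. Suppose that $\|b\|_S\le K\eps$ for a product $S=L\wedge L'\wedge\Theta$ of blocks whose $i$-th support contains $i$, and that the supports of $L$ and $L'$ are incomparable. Put $W=L+L'$, $S_1=L\wedge W\wedge\Theta$ and $S_2=W\wedge L'\wedge\Theta$. Since $Q_{W^2\wedge\Theta}$ is perfect, there is $b_1\in\cZ^1$ such that, with $b_2=b-b_1$, the form
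$$x=b_1\wedge W-b\wedge L'=b_1\wedge L-b_2\wedge L'$$
satisfies $\int x\wedge W\wedge\Theta\wedge y=0$ for all $y\in\cZ^1$. Lemmas \ref{dual} and \ref{HR}(ii) give
$$Q_{S_1}(b_1,b_1)+Q_{S_2}(b_2,b_2)-Q_S(b,b)=\int x^2\wedge\Theta\ge0.$$
Taking $y=\pi L$ and $y=\pi W$ gives $Q_{S_1}(b_1,W)=Q_{S_2}(b_2,W)=Q_S(b,W)$. By \eqref{lower}, $Q_{S_i}(W,W)\ge1/K$. It follows that $\|b_i\|_{S_i}\le K\eps$ for $i=1,2$.

In each $S_i$ one support has grown strictly. So after at most $r^2$ rounds the supports in each product are nested. Order them increasingly; the $j$-th then contains $j$ distinct indices.
\end{proof}

\step{Step 6. Replacing one block by $H$.}
We must keep track of the potentials which we introduce. Let $s\ge\max(1,1/\eps)$. A function $f$ is \emph{$s$-controlled} if $|f|$ is bounded by a sum of at most $K$ smooth functions $\beta\ge0$, each satisfying
\begin{equation}\label{control}
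\int e^\psi\beta\,V^n\le\Lambda,\qquad\int_{U_s}(dd^c\beta\wedge\Xi)_+\le K\eps.
\end{equation}
Here $\Xi$, which may depend on $\beta$, is a closed $(n-1,n-1)$-form with $\Xi_0/K\le\Xi\le KV^{n-1}$ locally.

Suppose that $f$ and $dd^cf$ are bounded in $L^2$, that $F$ is smooth and convex with $|F'|\le1$, and that $\Xi$ is any bounded closed form which is locally semipositive. Then $\intp dd^cF(f)\wedge\Xi=0$ by \eqref{cut}, so
\begin{equation}\label{kato}
\intp F''(f)\,df\wedge d^cf\wedge\Xi\le\intp|F'(f)\,dd^cf\wedge\Xi|.
\end{equation}
Unless otherwise stated, $F(x)=\sqrt{1+x^2}$. We also fix a smooth convex function $\vartheta$ which is constant on $(-\infty,-3]$ and equals $x$ on $[-1,\infty)$.

\begin{lemma}\label{replace}
Let $L_1,\dots,L_r$ be as in Lemma \ref{split}, and let $1\le j\le r$. Put $\Theta=L_1\wedge\dots\wedge L_{j-1}\wedge H^{r-j}$ and $S=L_j\wedge\Theta$. Let $b$ be harmonic for $(S,V)$, with $\|b\|_S\le K\eps$. Then there are $b'\in\cZ^1$ with $\|b'\|_{H\wedge\Theta}\le K\eps$ and functions $f_m$, $m\ge1$, such that
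$$b+dd^cf_m=b'+e_m$$
and the following hold.
\begin{enumerate}[(a)]
\item $\int f_m\omega^n=0$ and $\|dd^cf_m\|_1\le\Lambda$. For each $s$, $f_m$ is $s$-controlled for large $m$.
\item For each $s$, $\|\mathbf 1_{U_s}e_m\|\to0$ as $m\to\infty$.
\item There are functions $0\le\phi_m\le\Lambda|\psi|$ vanishing on $U_{m/2}$, and smooth measures $\mu_m\ge0$ of mass at most $\Lambda$, such that for all $D\ge1$,
$$|e_m|_\omega\,\omega^n\le D(\Lambda V+dd^c\phi_m)\wedge\omega^{n-1}+\mu_m/D.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L=L_j$ and $\cG=\cG_{j+2}(H)$. Let $I$ be the support of $L$, and put $v=v_I$ and $P=L+dd^cv$. Since $|I|\ge j$, \eqref{margin} gives $P\in aH+\cG$ locally. For $t\ge1$ put
$$L^t=L+dd^c\bigl(t\vartheta(v/t)\bigr)=(1-\vartheta')L+\vartheta'P+\xi_t,\qquad\xi_t=t^{-1}\vartheta''\,dv\wedge d^cv.$$
Let $V_t=L^t+K_1V$, with $K_1\le K$ chosen so that $V+\xi_t\le V_t\le KV+\xi_t$ on $X$. We have $L^t=P$ on $U_{t/2}$. For fixed $t$, the forms $d\vartheta(v/t)$ and $\xi_t$ are bounded by \eqref{V}. So $L^t\wedge\Theta$ is admissible, and $Q_{L^t\wedge\Theta}=Q_S$ by Lemma \ref{dual}. Let $a_t$ and $b_t$ be representatives of the class of $b$ which are harmonic for $(S,V_t)$ and $(L^t\wedge\Theta,V_t)$ respectively. Then
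\begin{equation}\label{energy}
\intp|a_t|^2_{S,V_t}=\intp|b_t|^2_{L^t\wedge\Theta,V_t}=\|b\|^2_{S,L+K_1V}\le K\eps^2.
\end{equation}

\emph{A bound independent of $t$.} We claim that
\begin{equation}\label{rough}
\int|b_t|_{V_t}^2V_t^n\le\Lambda.
\end{equation}
It suffices to show that $|y|_{V_t}^2V_t^n\le\Lambda|y|^2_{L^t\wedge\Theta,V_t}$ locally. At a point, take $V$-orthonormal coordinates with $\xi_t=\rho\,\iota$, where $\iota=i\,dz_1\wedge d\bar z_1$. For bounded $\rho$ the inequality follows by compactness. If $\rho\to\infty$, rescale $z_1$ by $\sqrt\rho$. Along a subsequence $L^t$, $V_t$ and $\Theta$ tend to $\iota+L'$, $\iota+V'$ and $\Theta'$, where primed forms involve only $z_2,\dots,z_n$. In these variables $V'>0$, and $\Theta'$ is a product of $n-3$ positive definite forms. Also $L'\wedge\Theta'>0$ and $L'^2\wedge\Theta'>0$, because $L^t-\xi_t\in\Lambda^{-1}H+\cG$. For $y=y'+y_1\iota+i\,dz_1\wedge\bar\zeta+i\zeta\wedge d\bar z_1$, the limit quadratic form is
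$$\iota\wedge\bigl((y'+y_1L')^2-y_1^2L'^2-2i\zeta\wedge\bar\zeta\wedge L'\bigr)\wedge\Theta'.$$
It has signature $(1,n^2-1)$ and is positive on $\iota+V'$. This proves \eqref{rough}.

In particular $\|b_t\|_1\le\Lambda$. Also $\|a_t\|_1\le\Lambda$, by \eqref{energy} and the local inequalities
$$|y|_VV^n\le\Lambda\sup_{0\le\xi\le V}|y\wedge\xi\wedge S|\le\Lambda|y|_{S,V_t}(V_t^2\wedge S)^{1/2}.$$

\emph{A bound independent of $\tau$.} On $U_{t/2}$, the products of $\Theta$ with any three of $P,H,V,V_t$ are comparable up to a factor $K$. The cubic $y^3\wedge\Theta$ is hyperbolic in the direction $P$. Let $\rho$ be the largest modulus of a root of $z\mapsto(y+zP)^3\wedge\Theta$. Summing the squares of the roots gives
$$\rho^2P^3\wedge\Theta\le6|y|^2_{P\wedge\Theta,P}\le K|y|^2_{P\wedge\Theta,V_t}.$$
Both $\rho P+y$ and $\rho P-y$ lie in the closed cone of the cubic. Hence $|y\wedge\xi\wedge\xi'\wedge\Theta|\le\rho P\wedge\xi\wedge\xi'\wedge\Theta$ and $|y^2\wedge\xi\wedge\Theta|\le\rho^2P^2\wedge\xi\wedge\Theta$ for $\xi,\xi'\in\cG$. With \eqref{energy} we obtain
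\begin{equation}\label{fine}
\int_{U_{t/2}}|b_t|^2_{H\wedge\Theta,V}\le K\eps^2,\qquad\int_{U_{t/2}}|b_t\wedge V\wedge S|\le K\eps.
\end{equation}

\emph{The element $b'$.} By \eqref{rough}, $w_{t/2}b_t$ is bounded in $\mathbf L^1$. By Mazur's lemma there are finite convex combinations $[\,\cdot\,]_m$ over values $t\ge m$ such that $[w_{t/2}b_t]_m$ converges strongly to some $b'$. It lies in $\cZ^1$ by \eqref{cut}, and $\|b'\|_{H\wedge\Theta}\le K\eps$ by \eqref{fine}.

\emph{The potentials.} Choose $L^2$-bounded functions $f'_t,f''_t$ of mean zero such that $dd^cf'_t$ and $dd^cf''_t$ approximate $a_t-b$ and $b_t-a_t$ in $\mathbf L^1$. We take the errors at most $1/t$, and so small, depending on $t$, that they change the integrals below by at most $\eps$. Put $f_m=[f'_t+f''_t]_m$ and $\Xi=V\wedge S$. By \eqref{curve} and \eqref{fine},
$$\intp|dd^cf'_t\wedge\Xi|+\intp|dd^cf''_t\wedge L^t\wedge L\wedge\Theta|+\int_{U_{t/2}}|dd^cf''_t\wedge\Xi|\le K\eps.$$
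For the middle term we used \eqref{curve} twice: for $a_t$ with $\xi=L^t$, and for $b_t$ with $\xi=L$. The form $L^t\wedge L\wedge\Theta$ is locally semipositive, and is $\ge\Xi/K$ on $U_{t/2}$. Apply \eqref{kato} to $f'_t$ with $\Xi$, and to $f''_t$ with $L^t\wedge L\wedge\Theta$. Together with \eqref{poinc}, this shows that $F(f'_t)+F(f''_t)$ satisfies \eqref{control} for $t\ge2s$. Since \eqref{control} is convex in $\beta$, (a) follows.

Up to an error tending to zero in $\mathbf L^1$ we have $e_m=[b_t]_m-b'$, which gives (b). For any metric $W\ge\omega$ and any $(1,1)$-form $y$,
\begin{equation}\label{amgm}
|y|_\omega\,\omega^n\le D\,W\wedge\omega^{n-1}+K|y|_W^2W^n/D.
\end{equation}
Use this with $W=V_t$ for $b_t$, and with $W=V$ for $b'$ and the error. By \eqref{rough} we get (c), with $\phi_m=[t\vartheta(v/t)-v]_m$.
\end{proof}

Apply Lemma \ref{replace} for $j=r,\dots,1$ to each piece of Lemma \ref{split}, passing to a harmonic representative at each stage. The last representatives are harmonic for $(H^r,V)$, so their $L^2$ norms are at most $K\eps$. Summing, we get $\pi\gamma+dd^cf_m=b+z+e_m$, where $\|b\|\le K\eps$, and where $b\in\cZ^1$ and $z\in\cB^1$ do not depend on $m$.

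Choose an $L^2$-bounded function $f$ of mean zero with $\|z+dd^cf\|\le\eps$. Let $G$ be smooth and convex, with $G=0$ on $(-\infty,-1]$ and $G(x)=x$ on $[1,\infty)$. Apply \eqref{kato} to the function $N_0+G(x-N_0)+G(-x-N_0)\ge|x|$. Its derivative vanishes for $|x|\le N_0-1$, so for one large $N_0$ we see that $f$ is $s$-controlled for all $s$. Now add $f$ to $f_m$, add $\pi(z+dd^cf)$ to $b$, and add $(1-\pi)(\gamma+dd^cf)$ to $e_m$. Using \eqref{amgm} again, we arrive at
\begin{equation}\label{decomp}
\gamma+dd^cf_m=b+e_m,\qquad b\in\cZ^1,\quad\|b\|\le K\eps,
\end{equation}
where $f_m$ and $e_m$ satisfy (a), (b) and (c).

\step{Step 7. The polar currents.}
A bar now denotes the weak limit on $X$, first in $\nu$ and then in $m$. By (a) and the compactness of the Green operator of $\omega$, $f_m\to\bar f$ in $L^1(\omega^n)$.

We first check that $\bar e$ is carried by $Y=\{\bar\psi=-\infty\}$. By (b), $\bar e$ is also the limit of $(1-w_s)e_m$. For large $m$ we have $(1-w_s)dd^c\phi_m=dd^c\phi_m$, and this tends weakly to zero. So by (c) the variation of $\bar e$ is at most $D\Lambda(1-\bar w_s)\bar V\wedge\omega^{n-1}$ plus a measure of mass $\Lambda/D$. Let $s\to\infty$ and then $D\to\infty$.

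Next we show that $\bar e$ is a difference of positive currents. Put
$$T_N^\pm=\lim_{s\to\infty}\overline{w_s\,dd^cG(\pm f_m-N)}.$$
Stokes' theorem and (a) give $\|dd^cG(\pm f_m-N)\|_1\le\Lambda$. So $T_N^\pm$ has bounded variation, and it is closed by \eqref{cut}. By (b) and the convexity of $G$, its negative part has variation at most $K\lim_m\int_{\{|f_m|\ge N-1\}}|b-\pi\gamma|_VV^n$. This tends to zero as $N\to\infty$, by \eqref{poinc} and because $b-\pi\gamma\in\pi\mathbf L^1$. Hence $T^\pm=\lim_NT_N^\pm$ are positive currents.

The function $G_N(x)=x-G(x-N)+G(-x-N)$ is bounded. So by \eqref{cut} the limit of $w_sdd^cG_N(f_m)$ is $dd^cG_N(\bar f)$, that is,
$$dd^cG_N(\bar f)=\bar b-\bar\gamma-T_N^++T_N^-.$$
Let $N\to\infty$ and compare with \eqref{decomp}. We find $\bar e=T^--T^+$.

The currents $R=\mathbf 1_YT^+$ and $R'=\mathbf 1_YT^-$ are closed because $Y$ is complete pluripolar \cite[Section 1]{BEGZ10}, and $\bar e=R'-R$. It follows that $\bar b$ is closed. Its variation is at most $K\eps$, so its $\omega$-harmonic representative $\eta$ satisfies $\pm\eta\le K\eps\omega$. The $dd^c$-lemma now gives $h$, of mean zero, satisfying the first equation of \eqref{keyeq}.

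Regularize the potentials $u_R,u_{R'}$ by Lemma \ref{reg}, applied with a multiple of $\omega$, without changing $V$. As $h-(u_B-u_A+u_{R'}-u_R)$ is smooth, this regularizes $h$, and the equation holds for each $\nu$.

\step{Step 8. The function $h$ is $s$-controlled for every $s$.}
Fix $s$ and put $\Omega=c\,\omega+dd^c(s\vartheta(\psi/s))$. This metric is $\ge\omega$, equals $V$ on $U_s$, and equals $c\,\omega$ outside $U_{3s}$. Put $W=V+\Omega$. By Lemma \ref{dual}, $\|b\|_{W^r,W}$ can be computed with $V+c\,\omega$ in place of $W$, so it is at most $K\eps$. By Lemma \ref{HR}(i) there is a function $f^s$ of mean zero such that $\tilde b=b+dd^cf^s$ has norm at most $K\eps$ in $L^2(W)$. Then $\|dd^cf^s\|_1\le K\eps$, so $f^s$ is $s$-controlled by \eqref{kato} and \eqref{poinc}. It remains to treat
$$g=f_m+f^s-h,\qquad dd^cg=(\tilde b-\eta)+(e_m-R'+R).$$
We show that $\beta=F(g)$ and $\Xi=V^{n-1}$ satisfy \eqref{control} for suitable large $m$. The first condition follows from \eqref{poinc}, as $\|dd^cg\|_1\le\Lambda$. For the second, let $w$ be a fixed smooth increasing function of $\psi/s$ which equals $1$ on $U_{4s}$ and $0$ outside $U_{5s}$. Then
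\begin{equation}\label{two}
\int_{U_s}\bigl(dd^cF(g)\wedge V^{n-1}\bigr)_+\le\int w\,|dd^cg\wedge\Omega^{n-1}|+c^{n-1}\int F(g)\,dd^cw\wedge\omega^{n-1}.
\end{equation}

In the first term on the right, $\tilde b-\eta$ contributes at most $K\eps$, and the contribution of $e_m$ tends to zero by (b). Consider $R$. We have $R\ge-\Lambda\omega$ on $X$ and $R\ge-o(1)\omega$ on $\{u_R>-N\}$. By the Chern-Levine-Nirenberg inequality, $\int_{\{u_R\le-N\}}\Omega^n\le\Lambda s/N$. So the negative part of $R$ contributes nothing. Since $\Omega=c\,\omega$ near the support of $1-w$, Stokes' theorem gives $\int wR\wedge\Omega^{n-1}=c^{n-1}\int wR\wedge\omega^{n-1}$. This is zero, because $w$ decreases in $\nu$ to a function vanishing on $Y$. The same holds for $R'$.

The second term is at most $K\int F(g)\,\mu$, where
$$\mu=\bigl(cs^{-1}\omega+dd^ce^{\psi/s}\bigr)\wedge\omega^{n-1}\ge0.$$
This measure has mass at most $K/s\le K\eps$. As in the proof of \eqref{poinc}, functions $y$ of mean zero satisfy
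\begin{equation}\label{green}
\int|y|\,\mu\le K\int|dd^cy\wedge\omega^{n-1}|.
\end{equation}
By the potential of a measure we mean the function $y$ of mean zero for which $dd^cy\wedge\omega^{n-1}$ is that measure minus a constant multiple of $\omega^n$. Up to a constant tending to zero, $g$ is the sum of the potential of $(\tilde b-\eta)\wedge\omega^{n-1}$ and the potential $z$ of $(e_m-R'+R)\wedge\omega^{n-1}$. The first contributes at most $K\eps$ by \eqref{green}. We claim that $\int|z|\mu\to0$ as $m\to\infty$.

Since $\bar e=R'-R$, we have $z\to0$ in $L^1(\omega^n)$. Put $q=\Lambda\psi+u_R+u_{R'}$, with $\Lambda$ as in (c), and let $p$ be the potential of $\mu_m$. Then $p\le\Lambda$ and $\int|p|\mu\le\Lambda$. By (c), for fixed $D$ the Laplacians of the two functions
$$\pm z+D(q+\phi_m)+p/D$$
are bounded below uniformly in $\nu$ and $m$. Their limit in $L^1$ is at most $D\bar q+\Lambda/D$. Let $q_j\ge\bar q$ be the $j$-th term of the sequence $q$. Hartogs' lemma and $\phi_m\ge0$ give, uniformly on $X$,
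$$|z|\le D(q_j-q)+(\Lambda-p)/D+o(1).$$
The potentials of $\mu$ are uniformly bounded and decrease in $\nu$, so $\int(q_j-q)\mu=\int(q_j-\bar q)\bar\mu$, which tends to zero as $j\to\infty$. Letting $m$, $j$ and $D$ tend to infinity in this order proves the claim. Thus \eqref{two} is at most $K\eps$, and $h=f_m+f^s-g$ is $s$-controlled.

\step{Step 9. End of the proof of Proposition \ref{key}.}
Put $\psi'=\psi+u_R+u_{R'}$ and $w'=\chi(\psi'/s)$. The function $\psi'$ is $\Lambda\omega$-psh, so
$$\zeta=dd^cw'+\Lambda s^{-1}\chi'(\psi'/s)\,\omega\ge0.$$
Both $w'$ and $\zeta$ vanish outside $\{\psi'>-s\}\subset U_s$. Let $\beta,\Xi$ satisfy \eqref{control}, and put $\hat\beta=\min(\beta,N-\psi')$. Then
$$dd^c\hat\beta\le\mathbf 1_{\{\beta<N-\psi'\}}dd^c\beta+\Lambda\mathbf 1_{\{\beta\ge N\}}\omega,$$
and integration by parts gives
$$\int\hat\beta\,\zeta\wedge\Xi\le K\eps+\Lambda\int_{U_s\cap\{\beta\ge N\}}V^n+\Lambda\int_{\{\psi'>-s\}}\frac{N-\psi'}s\,V^n.$$
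The measure $\langle\bar V^n\rangle$ is finite and non-pluripolar. So the last term tends to zero as $s\to\infty$. For the same reason and by \eqref{control}, the middle term tends to zero as $N\to\infty$, uniformly in $s$.

Let $\hat h=\log\cosh h$. Then $0\le\hat h\le|h|\le N-\psi'$ for large $N$. By Step 8, $\hat h$ is therefore bounded by a sum of at most $K$ functions $\hat\beta$. Since $\Xi_0\le K\Xi$ for each of them,
$$\limsup_{s\to\infty}\int w'\,dd^c\hat h\wedge\Xi_0\le\limsup_{s\to\infty}\int\hat h\,\zeta\wedge\Xi_0\le K\eps.$$
If $h=\varphi-\varphi'$ with $\varphi,\varphi'$ decreasing sequences of quasi-psh functions, then $\hat h=\log\bigl((e^{2\varphi}+e^{2\varphi'})/2\bigr)-(\varphi+\varphi')$ is a difference of the same kind. So, as in \eqref{np}, the left side is the non-pluripolar product $dd^c\hat h\cdot V\cdot\prod_i(C_i+\tau V)$. Finally $\hat h-|h|$ is bounded, and $V-(A+B+\omega)$ is a positive current by \eqref{V}. So \eqref{mono} gives the inequality in \eqref{keyeq}. This proves Proposition \ref{key}, and with it Theorems \ref{mixed} and \ref{main}.\qed

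\end{document}
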